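\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HP}{HP}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
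\newcommand{\cW}{\mathcal{W}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Db}{D^b}

\begin{document}

\title{Kawamata decompositions of surfaces\\ with cyclic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karmazyn, Kuznetsov and Shinder showed that the derived category of a projective toric surface decomposes into derived categories of finite-dimensional algebras exactly when the Brauer group vanishes. We settle the question of whether this criterion holds for all rational surfaces with cyclic quotient singularities. It does not, even if the algebras are arbitrary and a further component of perfect complexes is allowed. With that further component, however, it becomes true after blowing up enough general points. The number of points required is unbounded.
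\end{abstract}

\tableofcontents

\section{Introduction}

We work over $\CC$ and write $\Db(X)$ for the bounded derived category of coherent sheaves. This paper does two things:
\begin{enumerate}[(I)]
\item It constructs rational surfaces of Picard rank $2$, with cyclic quotient singularities and trivial Brauer group, that have no Kawamata decomposition.
\item It proves that a rational surface with cyclic quotient singularities acquires a Kawamata decomposition after blowing up nonsingular points if and only if its Brauer group is trivial.
\end{enumerate}
The precise statements are in \S\ref{sec:results}, the origin of the question is explained in \S\ref{sec:context}, and \S\ref{sec:plan} is a guide to the proofs.

\subsection{Results}\label{sec:results}

\subsubsection{Surfaces without a decomposition}

\begin{dfn}\label{dfn:kaw}
Let $X$ be a normal projective surface, and $\Perf X\subset \Db(X)$ the subcategory of perfect complexes. A \emph{Kawamata decomposition} of $X$ is a semiorthogonal decomposition
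\begin{equation}\label{eq:kaw}
\Db(X)=\langle \cB_1,\dots,\cB_k,\cA\rangle
\end{equation}
such that $\cA\subset \Perf X$, and each $\cB_i$ is equivalent, as a $\CC$-linear triangulated category, to the bounded derived category $\Db(R_i)$ of finite-dimensional modules over a finite-dimensional algebra $R_i$. Our convention is that there are no nonzero morphisms from right to left.

A \emph{blow-up of $X$ in $\ell$ points} is a composite of $\ell\geq 0$ blow-ups of nonsingular points, possibly infinitely near.
\end{dfn}

\begin{rem}
The name comes from \cite{KPS}, where $X$ is Gorenstein and the components are admissible. We assume neither, so as to include the decompositions of \cite{KKS}.

Nothing is lost by placing $\cA$ last. In any position, a component $\cA\subset\Perf X$ is idempotent complete and Ext-finite, and it inherits a strong generator from $\Db(X)$ \cite{Rou}. By \cite{BvdB} the functors $\Hom(-,F)|_{\cA}$, for $F\in\Db(X)$, are then representable. Hence $\cA$ is right admissible and can be mutated to the right.
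\end{rem}

\begin{dfn}\label{dfn:surf}
Let $p_1,\dots,p_m\geq2$ be pairwise coprime integers and $x_1,\dots,x_m\in \CC$ distinct numbers. On $\PP^1\times\PP^1$, with affine coordinates $x,y$, blow up the ideals $(x-x_i,\,y^{p_i})$. Then contract the proper transforms of the $m$ fibres $x=x_i$. We call the resulting surface $X(p_1,\dots,p_m)$.
\end{dfn}

\begin{thm}\label{thm:no}
The surface $X=X(p_1,\dots,p_m)$ is projective and rational, with Picard rank $\rho(X)=2$ and $\Br X=0$. Its singularities are one $A_{p_i-1}$ point and one $\frac1{p_i}(1,1)$ point for each $i$.

If $m\geq5$ and all $p_i>m$, then $X$ has no Kawamata decomposition. Nor does any blow-up of $X$ in at most $m-5$ points.
\end{thm}

The surface $X(7,8,9,11,13)$ is an example.

\subsubsection{Decompositions after blowing up}

Kalck and Karmazyn \cite{KK} attach a local algebra $K(P)$ of dimension $r$ to a cyclic quotient point $P$ of order $r$, together with a choice of end of its exceptional chain. For an $A_{r-1}$ point it is $\CC[z]/(z^r)$. For a $\frac1r(1,1)$ point it is $\CC[z_1,\dots,z_{r-1}]/(z_1,\dots,z_{r-1})^2$.

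\begin{thm}\label{thm:iff}
Let $X$ be a projective rational surface whose singularities are cyclic quotient points $P_1,\dots,P_n$, and let $X^0$ be its nonsingular locus. The following are equivalent:
\begin{enumerate}[(1)]
\item $\Br X=0$;
\item $H_1(X^0;\ZZ)=0$;
\item some blow-up of $X$ has a Kawamata decomposition;
\item for all large $\ell$, the blow-up $X'$ of $X$ in $\ell$ general points has a decomposition
\begin{equation}\label{eq:sep}
\Db(X')=\bigl\langle \Db(K(P_1)),\dots,\Db(K(P_n)),\cA\bigr\rangle
\quad\text{with}\quad \cA\subset\Perf X' .
\end{equation}
\end{enumerate}
\end{thm}

The existence part does not need rationality. Let $\pi\colon Y\to X$ be the minimal resolution and $\Lambda$ the free abelian group on the exceptional curves. Intersection with these curves defines a map
\[
\deg\colon \Pic Y\to\Lambda^*=\Hom(\Lambda,\ZZ).
\]

\begin{thm}\label{thm:yes}
Let $X$ be a projective surface whose singularities are cyclic quotient points $P_1,\dots,P_n$. Assume that $H^1(\oo_X)=H^2(\oo_X)=0$ and that $\deg$ is surjective. Then statement (4) of theorem~\ref{thm:iff} holds, for every ordering of the points and every choice of ends of the chains.
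\end{thm}

\begin{rem}
We do not claim that the category $\cA$ in \eqref{eq:sep} is generated by exceptional objects. Nor do we classify the surfaces for which no blow-up is needed.
\end{rem}

\subsubsection{Earlier work and the methods used}

The first decompositions of this kind were found by Kawamata \cite{Kaw1} for some weighted projective planes, and by Kuznetsov \cite{Kuz} for singular sextic del Pezzo surfaces. Karmazyn, Kuznetsov and Shinder \cite{KKS} discovered the Brauer obstruction, gave a general method for descending decompositions from $Y$ to $X$, and treated toric surfaces. Tevelev and Urz\'ua \cite{TU} work with surfaces whose Wahl singularities are joined by a chain of rational curves. For the canonical stack of $X$, whose derived category behaves differently, see for example \cite{GS}.

Theorem~\ref{thm:yes} relies on the descent theorem of \cite{KKS}. In the toric case, the input for that theorem comes from the rational curves that join the singular points. Here no such curves are given. We produce the input by prescribing line bundles near the exceptional chains and then cancelling their unwanted cohomology with general points.

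The idea of following the algebras $R_i$ through a smoothing appears in \cite{Kaw2,KS1,TU}. For theorem~\ref{thm:no} we smooth only the $A_{p_i-1}$ points, and we compare two descriptions of the monodromy. It acts on the Grothendieck group by reflections, but it must also permute the indecomposable projective modules of the deformed algebras. The use of cyclic homology allows us to make this comparison without deforming $\cA$.

\subsection{Context}\label{sec:context}

A Kawamata decomposition confines the effect of the singularities on $\Db(X)$ to finite-dimensional algebras. Kalck, Pavic and Shinder \cite{KPS} showed that a Gorenstein variety with such a decomposition has $K_{-1}(X)=0$. For rational surfaces with rational singularities, $K_{-1}(X)$ is the Brauer group. In odd dimensions there are also obstructions that depend only on the type of the singularities \cite{KKP}.

For cyclic quotient surface singularities there is no obstruction of this second kind, since each of them occurs on a toric surface with trivial Brauer group. The results of \cite{KKS} thus leave the question of whether $\Br X=0$ suffices for every rational surface with these singularities. Theorem~\ref{thm:no} shows that there is a further global obstruction. Theorem~\ref{thm:iff} shows that every obstruction other than the Brauer group disappears under blowing up.

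\subsection{Plan of the paper}\label{sec:plan}

Section~\ref{sec:inv} compares the relevant invariants and proves that the Brauer condition is necessary. Section~\ref{sec:con} constructs the decompositions and proves theorems~\ref{thm:yes} and~\ref{thm:iff}. Section~\ref{sec:def} shows how a Kawamata decomposition constrains the deformations of a surface. Section~\ref{sec:exa} applies this constraint to prove theorem~\ref{thm:no}. The last two sections do not depend on \S\ref{sec:con}.

\section{Invariants}\label{sec:inv}

In this section $X$ is a projective rational surface with cyclic quotient singularities. We identify its Brauer group, and prove the implications (1)$\Leftrightarrow$(2) and (3)$\Rightarrow$(1) of theorem~\ref{thm:iff}. Functors between derived categories are understood to be derived.

\begin{lem}\label{lem:br}
The groups $\operatorname{coker}(\deg)$, $\Ext^1(\Cl X,\ZZ)$, $\Br X$ and $H_1(X^0;\ZZ)$ are isomorphic. They vanish exactly when $\Cl X$ is torsion-free, and they are unchanged by blowing up nonsingular points.
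\end{lem}

\begin{proof}
Apply $\Hom(-,\ZZ)$ to $0\to\Lambda\to\Pic Y\to\Cl X\to0$. Since $\Pic Y$ is a unimodular lattice, this identifies the first two groups. The isomorphism $\Br X\cong\Ext^1(\Cl X,\ZZ)$ is proved in \cite[\S4]{KKS}.

For the last group we argue as in \cite[\S4]{CH}. If $E$ is the exceptional locus, there is an exact sequence
\[
H^2(Y;\ZZ)\to H^2(E;\ZZ)\to H^3_c(X^0;\ZZ)\to H^3(Y;\ZZ)=0 .
\]
Its first map is $\deg$, and $H^3_c(X^0;\ZZ)\cong H_1(X^0;\ZZ)$. Finally, a blow-up only adds a free summand to $\Cl X$.
\end{proof}

\begin{lem}\label{lem:A}
In a Kawamata decomposition \eqref{eq:kaw} of $X$, the group $K_0(\cA)$ is free. The Hochschild homology $\HH_*(\cA)$ is finite-dimensional and concentrated in degree $0$.
\end{lem}

\begin{proof}
The singularities are rational and $\cA\subset\Perf X$, so $\pi^*$ embeds $\cA$ fully faithfully in $\Db(Y)$. This embedding has a right adjoint, namely $\pi_*$ followed by the projection to $\cA$. Hence $\cA$ is a semiorthogonal component of $\Db(Y)$, and $K_0(\cA)$ and $\HH_*(\cA)$ are direct summands of $K_0(Y)$ and $\HH_*(Y)$. Since $Y$ is a nonsingular rational surface, $K_0(Y)$ is free, and $\HH_j(Y)=\bigoplus_qH^q(\Omega_Y^{q+j})$ vanishes for $j\neq0$.
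\end{proof}

The next statement is the obstruction of \cite{KKS,KPS}, adapted to definition~\ref{dfn:kaw}.

\begin{pro}\label{pro:nec}
If some blow-up of $X$ has a Kawamata decomposition, then $\Br X=0$.
\end{pro}

\begin{proof}
By lemma~\ref{lem:br} we may assume that $X$ itself has one. Each $K_0(\Db(R_i))$ is free on the simple modules, so $K_0(\Db(X))$ is free by lemma~\ref{lem:A}. The map
\[
(\operatorname{rank},c_1,\chi)\colon K_0(\Db(X))\to\ZZ\oplus\Cl X\oplus\ZZ
\]
is surjective, and its kernel consists of classes of $0$-cycles of degree $0$. These classes vanish, because any two points of $X$ are joined by a chain of rational curves. Thus $\Cl X$ is torsion-free.
\end{proof}

\section{Constructions}\label{sec:con}

In \S\ref{sec:descent} we recall the descent theorem. In \S\ref{sec:points} we show how to turn a sequence of line bundles into an exceptional sequence by blowing up. The two are combined in \S\ref{sec:proofyes}. We use additive notation for line bundles.

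\subsection{Descent}\label{sec:descent}

Let $X$ be a projective surface with cyclic quotient points $P_1,\dots,P_n$ and $H^1(\oo_X)=H^2(\oo_X)=0$. Denote by $E_{a,1},\dots,E_{a,m_a}\subset Y$ the chain over $P_a$, read from the chosen end, and write $E_{a,p}^2=-d_{a,p}\leq-2$.

Suppose that $L_a$ is a line bundle on $Y$ with
\begin{equation}\label{eq:adh}
L_a\cdot E_{a,1}=d_{a,1}-1,\qquad L_a\cdot E_{a,p}=d_{a,p}-2\quad(p\geq2).
\end{equation}
Put $L_{a,p}=L_a+E_{a,1}+\dots+E_{a,p}$ for $0\leq p\leq m_a$. These line bundles form an exceptional sequence, because $H^*(\oo_Y(-Z))=0$ for every nonempty connected subchain $Z$. Let $\widetilde\cB_a$ be the subcategory that they generate. In the language of \cite{KKS}, it is \emph{untwisted adherent} to the chain.

By \eqref{eq:adh} we have $L_{a,p}\cdot E_{a,p}=-1$, so there are exact sequences
\[
0\to L_{a,p-1}\to L_{a,p}\to\oo_{E_{a,p}}(-1)\to0 .
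\]
Thus $\widetilde\cB_a$ is also generated by $L_a$ and the sheaves $\oo_{E_{a,p}}(-1)$.

\begin{thm}[{\cite[Lemma~2.5, Theorems~2.12 and~3.16]{KKS}}]\label{thm:kks}
Suppose that there is a semiorthogonal decomposition $\Db(Y)=\langle\widetilde\cB_1,\dots,\widetilde\cB_n,\widetilde\cA\rangle$ with the $\widetilde\cB_a$ as above. Then there is a semiorthogonal decomposition
\[
\Db(X)=\langle\pi_*\widetilde\cB_1,\dots,\pi_*\widetilde\cB_n,\pi_*\widetilde\cA\rangle,
\]
in which $\pi_*\widetilde\cB_a\simeq\Db(K(P_a))$ and $\pi_*\widetilde\cA\subset\Perf X$.
\end{thm}

\begin{lem}\label{lem:crit}
Let $L_1,\dots,L_n$ be line bundles on $Y$ that satisfy \eqref{eq:adh} and
\begin{equation}\label{eq:other}
L_a\cdot E_{j,p}=0\quad(j<a),\qquad L_a\cdot E_{j,p}=K_Y\cdot E_{j,p}\quad(j>a).
\end{equation}
If $H^*(L_a-L_b)=0$ for all $a<b$, then $X$ has a decomposition of the form \eqref{eq:sep}.
\end{lem}

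\begin{proof}
Let $a<b$. We check on generators that $\RHom(\widetilde\cB_b,\widetilde\cB_a)=0$.
\begin{itemize}
\item $\RHom(L_b,L_a)=0$ by assumption.
\item $\RHom(L_b,\oo_{E_{a,p}}(-1))=0$, since $L_b\cdot E_{a,p}=0$.
\item By Serre duality, $\RHom(\oo_{E_{b,p}}(-1),L_a)$ is dual, up to shift, to the cohomology of a line bundle on $E_{b,p}$ of degree $-1+(K_Y-L_a)\cdot E_{b,p}=-1$. So it vanishes.
\item The sheaves $\oo_{E_{b,q}}(-1)$ and $\oo_{E_{a,p}}(-1)$ have disjoint supports.
\end{itemize}
Hence all the $L_{a,p}$ together form an exceptional sequence. Take $\widetilde\cA$ to be its left orthogonal and apply theorem~\ref{thm:kks}.
\end{proof}

\subsection{Cancelling cohomology with general points}\label{sec:points}

A general point removes one section from any nonzero space of sections. The difficulty is to remove exactly the right number for all pairs $a<b$ at once.

\begin{lem}\label{lem:points}
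Let $M_1,\dots,M_n$ be line bundles on a nonsingular projective surface $Y$, with $H^q(K_Y+M_b-M_a)=0$ for $q>0$ and $a<b$. Put $h_{a,b}=h^0(K_Y+M_b-M_a)$ for $a<b$, and $h_{a,b}=0$ for $a\geq b$. Assume that
\[
N_{i,j}:=h_{i,j}-h_{i+1,j}-h_{i,j-1}+h_{i+1,j-1}\geq0\qquad\text{for all }i<j .
\]
Let $\sigma\colon Y'\to Y$ be the blow-up of $\ell\geq h_{1,n}$ general points $z$, with exceptional curves $G_z$. Then there are integers $c_a(z)\in\{0,1,2\}$ such that the line bundles
\[
L_a=\sigma^*M_a-\sum_zc_a(z)G_z
\]
satisfy $H^*(L_a-L_b)=0$ for all $a<b$.
\end{lem}

\begin{proof}
The formula for $N_{i,j}$ gives $0$ when $i\geq j$. Summing it over $a\leq i,j\leq b$ and telescoping, we obtain
\begin{equation}\label{eq:tel}
\sum_{a\leq i<j\leq b}N_{i,j}=h_{a,b}.
\end{equation}
In particular we can choose, among the $\ell$ points, disjoint sets $Z_{i,j}$ of size $N_{i,j}$. For $z\in Z_{i,j}$ set
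\[
c_a(z)=\begin{cases}0&\text{if }a\leq i,\\ 1&\text{if }i<a<j,\\ 2&\text{if }a\geq j.\end{cases}
\]
For the remaining points set $c_a(z)=0$.

Fix $a<b$. Then
\[
K_{Y'}+L_b-L_a=\sigma^*(K_Y+M_b-M_a)+\sum_z\bigl(1-c_b(z)+c_a(z)\bigr)G_z .
\]
The coefficient of $G_z$ is $1$, $0$ or $-1$. It is $-1$ exactly when $z$ belongs to
\[
Z=\bigcup_{a\leq i<j\leq b}Z_{i,j}.
\]
Near $z$, the derived push-forwards of $\oo(G_z)$, $\oo$ and $\oo(-G_z)$ are $\oo$, $\oo$ and the ideal sheaf of $z$ respectively. Therefore
\[
H^*(Y',K_{Y'}+L_b-L_a)=H^*\bigl(Y,\mathcal I_Z\otimes\oo_Y(K_Y+M_b-M_a)\bigr).
\]
By \eqref{eq:tel}, $Z$ consists of $h_{a,b}$ general points. So the evaluation map $H^0(K_Y+M_b-M_a)\to\CC^Z$ is bijective. As $K_Y+M_b-M_a$ has no higher cohomology, the right-hand side vanishes in every degree. Serre duality on $Y'$ gives the result.
\end{proof}

\subsection{Proofs of theorems~\ref{thm:yes} and~\ref{thm:iff}}\label{sec:proofyes}

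\begin{proof}[Proof of theorem~\ref{thm:yes}]
Since $\deg$ is surjective, there are line bundles $D_1,\dots,D_n$ on $Y$ with the degrees prescribed in \eqref{eq:adh} and \eqref{eq:other}. Let $H$ be the pull-back of an ample line bundle on $X$, and put
\[
M_a=D_a+taH .
\]
The $M_a$ have the same degrees on the exceptional curves as the $D_a$. We verify the hypotheses of lemma~\ref{lem:points} for $t\gg0$.

\paragraph{Vanishing} Fix $a<b$ and write $D=K_Y+D_b-D_a$. Its degrees on the chains are as follows.
\begin{center}
\begin{tabular}{c|ccccc}
 & $j<a$ & $j=a$ & $a<j<b$ & $j=b$ & $j>b$\\ \hline
$D\cdot E_{j,p}$ & $d_{j,p}-2$ & $-\delta_{p,1}$ & $0$ & $d_{j,p}-2+\delta_{p,1}$ & $d_{j,p}-2$
\end{tabular}
\end{center}
Over a rational singularity, a line bundle of nonnegative degree on all the exceptional curves has $R^1\pi_*=0$ \cite[Theorem~12.1]{Lip}. This applies to $D$ over every $P_j$ with $j\neq a$.

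Over $P_a$ it applies to $D-E_a$, where $E_a=\sum_pE_{a,p}$. Indeed $-E_a$ has nonnegative degree on each $E_{a,p}$, and degree at least $1$ on $E_{a,1}$. Moreover $H^1(E_a,D|_{E_a})=0$, because $D$ has degrees $(-1,0,\dots,0)$ along this chain. The sequence
\[
0\to\oo_Y(D-E_a)\to\oo_Y(D)\to\oo_{E_a}(D)\to0
\]
shows that $R^1\pi_*\oo_Y(D)$ vanishes at $P_a$ too. By Serre vanishing on $X$, the line bundle $K_Y+M_b-M_a=D+t(b-a)H$ has no higher cohomology for $t\gg0$.

\paragraph{Positivity} By Riemann--Roch,
\[
h_{a,b}=\tfrac12t^2(b-a)^2H^2+O(t)\qquad\text{for }a\leq b .
\]
Hence $N_{i,i+1}=\frac12t^2H^2+O(t)$, and $N_{i,j}=t^2H^2+O(t)$ for $j\geq i+2$. All these numbers are positive for $t\gg0$.

\paragraph{Conclusion} Fix such a $t$ and apply lemma~\ref{lem:points}. General points avoid the exceptional chains, so $Y'$ is the minimal resolution of the corresponding blow-up $X'$ of $X$. For the same reason the $L_a$ satisfy \eqref{eq:adh} and \eqref{eq:other} on $Y'$. Lemma~\ref{lem:crit}, applied to $X'$, gives \eqref{eq:sep}.
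\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:iff}]
By lemma~\ref{lem:br}, both (1) and (2) are equivalent to the surjectivity of $\deg$. A rational surface with rational singularities has $H^1(\oo_X)=H^2(\oo_X)=0$, so (1) implies (4) by theorem~\ref{thm:yes}. Clearly (4) implies (3), and (3) implies (1) by proposition~\ref{pro:nec}.
\end{proof}

\section{Deformations}\label{sec:def}

Throughout this section $X$ is a projective rational surface with cyclic quotient singularities that has a Kawamata decomposition \eqref{eq:kaw}. In \S\ref{sec:perfect} we replace the components $\cB_i$ by rigid perfect complexes, and in \S\ref{sec:cyclic} we collect the facts that we need about cyclic homology. The goal is proposition~\ref{pro:perm} in \S\ref{sec:mono}.

\subsection{Perfect generators}\label{sec:perfect}

Write $\langle T\rangle$ for the thick subcategory generated by $T$. The following lemma is an instance of the duality between $\Db(X)$ and $\Perf X$ studied in \cite{KS2}. We include a proof.

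\begin{lem}\label{lem:perfect}
There are perfect complexes $T_1,\dots,T_k$ with $\Ext^q(T_i,T_i)=0$ for $q\neq0$, and a semiorthogonal decomposition
\[
\Perf X=\bigl\langle\cA,\langle T_k\rangle,\dots,\langle T_1\rangle\bigr\rangle .
\]
\end{lem}

\begin{proof}
Identify $\cB_i$ with $\Db(R_i)$, and let $\Phi_i\colon\Db(X)\to\cB_i$ be the projection. The subcategory $\cC_i=\langle\cB_i,\dots,\cB_k,\cA\rangle$ consists of the objects killed by $\Phi_1,\dots,\Phi_{i-1}$. By semiorthogonality,
\begin{equation}\label{eq:adj}
\Hom(F,M)=\Hom(\Phi_iF,M)\qquad\text{for }F\in\cC_i,\ M\in\cB_i .
\end{equation}

We use the following representability theorem \cite{Rou,Bal,Nee}. Let $h$ be a $\CC$-linear homological functor from $\Db(X)$ to vector spaces, with $\sum_q\dim h(F[q])<\infty$ for all $F$. Then $h\cong\Hom(T,-)$ for a perfect complex $T$.

Let $T_i$ represent the functor $\Hom(R_i,\Phi_i(-))$, and let $u\colon R_i\to\Phi_iT_i$ be the universal element. There are no nonzero morphisms from $T_i$ to $\cA$, or to $\cB_j$ for $j\neq i$. Applying \eqref{eq:adj} successively with the indices $1,\dots,i-1$ shows that $T_i\in\cC_i$. Applying it with the index $i$ shows, by Yoneda's lemma, that $u$ is an isomorphism. It follows that
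\begin{equation}\label{eq:ff}
\Phi_i\colon\Hom(P,F)\to\Hom(\Phi_iP,\Phi_iF)
\end{equation}
is bijective for all $F\in\Db(X)$, first for $P=T_i$ and then for all $P\in\langle T_i\rangle$.

So $\Phi_i$ is an equivalence from $\langle T_i\rangle$ to $\Perf R_i$, and $\Ext^*(T_i,T_i)$ is concentrated in degree $0$. For $i<j$ we have $\Phi_iT_j=0$, hence $\Ext^*(T_i,T_j)=0$. This proves semiorthogonality.

It remains to prove generation. Let $F\in\cC_i$ be perfect. By \eqref{eq:adj}, $\Ext^*(\Phi_iF,M)$ has finite total dimension for every simple $R_i$-module $M$. Thus the minimal projective resolution of $\Phi_iF$ is finite, that is, $\Phi_iF\in\Perf R_i$. By \eqref{eq:ff} there is a morphism $P\to F$, with $P\in\langle T_i\rangle$, that $\Phi_i$ turns into an isomorphism. Its cone is perfect and lies in $\cC_{i+1}$. Starting from $\cC_1=\Db(X)$, after $k$ steps we reach $\cC_{k+1}=\cA$.
\end{proof}

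\subsection{Cyclic homology}\label{sec:cyclic}

Categories of perfect complexes, and their subcategories, carry their standard dg enhancements. A dg category $\mathcal D$ over a commutative ring $S$ has a mixed complex $C(\mathcal D/S)$. Its homology is Hochschild homology, and it determines the periodic cyclic homology groups $\HP_0$ and $\HP_1$. We use the following facts.

\begin{enumerate}[(a)]
\item The mixed complex is Morita invariant, is additive for semiorthogonal decompositions, and commutes with derived extension of scalars \cite{Kel1}. In particular, if $\cX$ is flat and projective over $S$, then $C(\Perf\cX/S)$ commutes with base change of $\cX$.
\item If moreover $S$ is noetherian, then $\HH_j(\Perf\cX/S)=H^{-j}(\cX,\Delta^*\Delta_*\oo_{\cX})$, where $\Delta$ is the relative diagonal \cite{Kel2}. These $S$-modules are therefore finitely generated, and they vanish for $j\ll0$.
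\item Let $R$ be a finite-dimensional algebra over an algebraically closed field of characteristic $0$. Then $\HP_1(R)=0$, and the Chern characters of the indecomposable projective modules form a basis of $\HP_0(R)$. This follows from the invariance of $\HP$ under nilpotent extensions \cite{Goo}.
\item For a complex projective variety $V$, possibly singular, there is an isomorphism $\HP_0(\Perf V)\cong H^{\mathrm{even}}(V;\CC)$, natural in $V$ \cite{FT,Wei,Kel2}.
\end{enumerate}

\subsection{Monodromy}\label{sec:mono}

Let $S$ be a ring of formal power series in finitely many variables over $\CC$. Let $\Bbbk$ be its field of fractions, and put $\Gamma=\Gal(\overline\Bbbk/\Bbbk)$. The field $\overline\Bbbk$ is abstractly isomorphic to $\CC$, so (d) applies over it.

Let $\cX\to\Spec S$ be a flat projective morphism with closed fibre $X$. Assume that its geometric generic fibre $\overline X$ is a rational surface with quotient singularities. Set
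\[
U=\QQ\oplus(\Pic\overline X\otimes\QQ)\oplus\QQ ,
\]
with $\Gamma$ acting trivially on the two outer summands.

\begin{pro}\label{pro:perm}
There is a linearly independent subset $\Sigma\subset U$ that is permuted by $\Gamma$, and whose span has codimension at most $\rho(X)+2$.
\end{pro}

\begin{proof}
\emph{Step 1: lifting.} Let $T_i$ be as in lemma~\ref{lem:perfect}. Since $\Ext^2(T_i,T_i)=0$, the complex $T_i$ lifts to every infinitesimal neighbourhood of $X$ in $\cX$. It therefore lifts to a perfect complex $\cT_i$ on $\cX$ \cite[\S3]{Lie}.

The complex $\RHom(\cT_i,\cT_i)$ is perfect over $S$, and its derived reduction to $\CC$ is concentrated in degree $0$. So it is an algebra $\cR_i$ in degree $0$, finite and free over $S$. The $S$-linear functors $\Perf\cR_i\simeq\langle\cT_i\rangle\subset\Perf\cX$ give an exact triangle of mixed complexes
\begin{equation}\label{eq:cone}
\bigoplus_iC(\cR_i/S)\to C(\Perf\cX/S)\to Q ,
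\end{equation}
which defines $Q$.

\smallskip
\emph{Step 2: the cone.} By (b), the homology of $Q$ is finitely generated in each degree and vanishes in very negative degrees. So the underlying complex of $Q$ has a minimal free resolution, whose rank in degree $j$ is $\dim H_j(Q\otimes^L_S\CC)$.

By (a) and lemma~\ref{lem:perfect}, we have $Q\otimes^L_S\CC\simeq C(\cA/\CC)$. By lemma~\ref{lem:A} its homology lies in degree $0$; let $\alpha$ be the dimension of that homology. Then $Q\simeq S^{\alpha}$ as a complex of $S$-modules.

Now let $\kappa$ be either the residue field $\CC$ or $\overline\Bbbk$. The mixed complex $Q\otimes^L_S\kappa$ has homology $\kappa^\alpha$, concentrated in degree $0$. Hence its periodic cyclic homology is $\kappa^\alpha$ in even degree and $0$ in odd degree. Extend scalars to $\kappa$ in \eqref{eq:cone} and then take $\HP$. Using (c), we obtain an exact sequence
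\begin{equation}\label{eq:hp}
0\to\bigoplus_i\HP_0(\cR_i\otimes_S\kappa)\to\HP_0(\Perf\cX_\kappa)\to\kappa^\alpha\to0 .
\end{equation}

A projective surface with quotient singularities is a rational homology manifold, so its cohomology injects into that of its minimal resolution. If the surface is rational, its even cohomology has dimension $\rho+2$. By (d), the middle term of \eqref{eq:hp} thus has dimension $\rho(\cX_\kappa)+2$. Taking $\kappa=\CC$ gives
\[
\alpha\leq\rho(X)+2 .
\]

\smallskip
\emph{Step 3: the summands.} Take $\kappa=\overline\Bbbk$, and let $\overline T_i$ be the pull-back of $\cT_i$ to $\overline X$. The isomorphism classes of indecomposable summands of $\overline T_i$ correspond to the indecomposable projective modules over $\cR_i\otimes_S\overline\Bbbk$. List these classes, for all $i$, as $F_1,\dots,F_s$. By (c) and \eqref{eq:hp}, their Chern characters are linearly independent in $\HP_0(\Perf\overline X)$, and
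\[
s=\rho(\overline X)+2-\alpha=\dim U-\alpha .
\]

By (d), the Chern characters remain independent after pull-back to the minimal resolution $\overline Y$ of $\overline X$. So the pull-backs of the $F_j$ have linearly independent classes in $K_0(\overline Y)\otimes\QQ$. On the rational surface $\overline Y$, a class is determined by its rank, determinant and Euler characteristic. These three invariants are compatible with pull-back from $\overline X$, because the singularities are rational. Therefore the vectors
\[
\bigl(\operatorname{rank}F_j,\ \det F_j,\ \chi(F_j)\bigr)\in U\qquad(1\leq j\leq s)
\]
are linearly independent. Let $\Sigma$ be the set of these vectors. Its span has codimension $\alpha$.

Finally, $\overline T_i$ is defined over $\Bbbk$. By the Krull--Schmidt theorem, $\Gamma$ permutes the isomorphism classes of its indecomposable summands. Hence $\Gamma$ permutes $\Sigma$.
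\end{proof}

\section{Counterexamples}\label{sec:exa}

This section proves theorem~\ref{thm:no}. We describe the surfaces in \S\ref{sec:surf} and write down a deformation with large monodromy in \S\ref{sec:fam}. In \S\ref{sec:end} we show that this deformation is incompatible with proposition~\ref{pro:perm}.

\subsection{The surfaces $X(p_1,\dots,p_m)$}\label{sec:surf}

Let $W\to\PP^1\times\PP^1$ be the blow-up in definition~\ref{dfn:surf}. Over the point $(x_i,0)$ it is covered by the two charts
\[
(x-x_i)\,u=y^{p_i}\qquad\text{and}\qquad x-x_i=v\,y^{p_i}.
\]
The first chart has an $A_{p_i-1}$ point. The second is nonsingular, and in it the proper transform $C_i$ of the fibre $x=x_i$ is given by $v=0$. Thus the $C_i$ are disjoint nonsingular rational curves in the nonsingular locus of $W$, with $C_i^2=-p_i$. By \cite{Art} they contract to $\frac1{p_i}(1,1)$ points of a projective surface $X$.

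Let $G_i$ be the reduced exceptional curve over $(x_i,0)$. Let $F$ and $B$ be the classes of general curves $x=\text{const}$ and $y=\text{const}$. Then $\Cl W$ is free on $B,F,G_1,\dots,G_m$, and $C_i\sim F-p_iG_i$. Therefore
\[
\Cl X=\ZZ B\oplus\bigl\langle F,G_1,\dots,G_m\bigm|F=p_1G_1=\dots=p_mG_m\bigr\rangle .
\]
Since the $p_i$ are pairwise coprime, this group is $\ZZ^2$. Hence $\rho(X)=2$, and $\Br X=0$ by lemma~\ref{lem:br}. This proves the first part of theorem~\ref{thm:no}.

\subsection{A deformation}\label{sec:fam}

Let $S$ be the power series ring in the variables $t_{i,j}$, for $1\leq i\leq m$ and $0\leq j<p_i$. Put
\[
f_i(y)=y^{p_i}+\sum_jt_{i,j}\,y^j .
\]
By the theorem on symmetric functions, the Galois group of $f_1\cdots f_m$ over $\Bbbk$ is the product of symmetric groups
\[
\mathfrak S=\mathfrak S_{p_1}\times\dots\times\mathfrak S_{p_m}.
\]

Let $\cW$ be the blow-up of $(\PP^1\times\PP^1)_S$ in the ideals $(x-x_i,f_i(y))$. The centres are complete intersections that are flat over $S$. So $\cW$ is flat over $S$, and its formation commutes with base change. Its closed fibre is $W$. Its geometric generic fibre $\overline Y$ is the blow-up of $\PP^1\times\PP^1$ in $p_i$ distinct points of the fibre $x=x_i$, for each $i$. The curves $C_i$ extend to disjoint Cartier divisors $\widehat C_i\cong\PP^1_S$ on $\cW$.

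We now contract these divisors. Choose an ample line bundle $A$ on $\cW$ such that $p_i$ divides $A\cdot C_i$ for all $i$, and put
\[
M=A+\sum_i\frac{A\cdot C_i}{p_i}\,\widehat C_i .
\]
On each geometric fibre, $M$ has degree $0$ on the fibres of the $\widehat C_i$, positive degree on every other curve, and positive square. After replacing $M$ by a multiple, we may assume that $M|_W$ is the pull-back of a very ample line bundle on $X$ whose positive powers have no higher cohomology. As $X$ has rational singularities, the positive powers of $M|_W$ have no higher cohomology either.

By cohomology and base change, the modules $H^0(\cW,jM)$ are free over $S$ and commute with base change, and $M$ is globally generated. Hence
\[
\cX=\Proj\bigoplus_{j\geq0}H^0(\cW,jM)
\]
is flat and projective over $S$, with closed fibre $X$. Its geometric generic fibre $\overline X$ is obtained from $\overline Y$ by contracting the $m$ curves $\widehat C_i|_{\overline Y}$ to $\frac1{p_i}(1,1)$ points.

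The group $\Gamma$ acts on $\Pic\overline Y$ through its quotient $\mathfrak S$, by permuting the exceptional curves. Let $V_i$ be the standard irreducible representation of $\mathfrak S_{p_i}$ over $\QQ$, of dimension $p_i-1$. Then $\Pic\overline Y\otimes\QQ\cong\QQ^{m+2}\oplus\bigoplus_iV_i$. The contracted curves span an $m$-dimensional space of invariant classes, and $\Pic\overline X\otimes\QQ$ is its orthogonal complement. Therefore
\begin{equation}\label{eq:pic}
\Pic\overline X\otimes\QQ\cong\QQ^2\oplus V_1\oplus\dots\oplus V_m .
\end{equation}

\subsection{End of the proof of theorem~\ref{thm:no}}\label{sec:end}

Assume that $m\geq5$ and that all $p_i>m$. Suppose that a blow-up $X'$ of $X$ in $\ell\leq m-5$ points has a Kawamata decomposition; the case $\ell=0$ is allowed.

By Hensel's lemma, a nonsingular point of the closed fibre extends to a section over $S$. Blowing up $\ell$ such sections in turn, we obtain from $\cX$ a flat projective deformation of $X'$. Each blow-up adds one invariant class to \eqref{eq:pic}. For this deformation, therefore,
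\[
U\cong\QQ^{\ell+4}\oplus V_1\oplus\dots\oplus V_m
\qquad\text{and}\qquad \rho(X')+2=\ell+4 .
\]
Let $\Sigma\subset U$ be given by proposition~\ref{pro:perm}, and let $L$ be its span. Then $L$ is a subrepresentation, and
\[
\operatorname{codim}L\leq\ell+4\leq m-1<\dim V_i .
\]
So $L$ meets every $V_i$ nontrivially. As $V_i$ is irreducible, $L$ contains $V_i$.

Let $\tau\in\mathfrak S_{p_i}$ be a transposition. On $L$, the map $\tau-1$ has rank one, and its image lies in $V_i$. For a permutation of a basis, this rank is the size of the basis minus the number of cycles. Hence $\tau$ exchanges two elements of $\Sigma$ and fixes the rest.

Let $\tau'\in\mathfrak S_{p_j}$ be a transposition with $j\neq i$. Then $\tau$ and $\tau'$ induce commuting transpositions of $\Sigma$. These are distinct, because the images of $\tau-1$ and $\tau'-1$ lie in $V_i$ and $V_j$ respectively. So they have disjoint supports.

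Let $\Sigma_i\subset\Sigma$ be the set of elements that are not fixed by $\mathfrak S_{p_i}$. Since transpositions generate, we have shown that $\Sigma_1,\dots,\Sigma_m$ are nonempty and pairwise disjoint. Each $\Sigma_i$ is preserved by $\mathfrak S_{p_i}$ and fixed pointwise by the other factors of $\mathfrak S$. Thus the $m$ vectors $\sum_{w\in\Sigma_i}w$ are linearly independent and $\mathfrak S$-invariant. But $U^{\mathfrak S}$ has dimension $\ell+4<m$. This contradiction completes the proof. \qed

\end{document}
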